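\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\pt}{\partial_t}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\jp}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Quasilinear wave equations at critical regularity]
{Global existence for radial quasilinear wave equations at the critical regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove global well-posedness for a class of quasilinear wave equations in dimensions $n\ge4$, with radial data which are small in scale-invariant Besov norms. In dimensions four and five, every power $p$ above the Glassey exponent is allowed. The critical space is optimal: for $\Box\phi=|\pt\phi|^p$, small radial data in $\dot B^{s_c}_{2,q}$ always give global solutions if and only if $q\le p-1$. In particular, small data global existence in the critical Sobolev space fails when $p<3$.
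\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the least regularity for which small radial data give global solutions of
\begin{align}
\label{eq}
&\pt^2\phi-\Delta\phi+h(\phi)\Delta\phi=F(\phi,\pa\phi):=a(\phi)|\pt\phi|^p+b(\phi)|\nabla\phi|^p,\\
\label{data}
&\phi(0,x)=f(x),\quad \pt\phi(0,x)=g(x),\qquad x\in\R^n .
\end{align}
Here $h,a,b$ are smooth, $h(0)=0$, $p>1$ and $\pa=(\pt,\nabla)$. The scaling exponent of the quasilinear term is $n/2$, and that of $F$ is
$$s_c=\frac n2+1-\beta,\qquad \beta=\frac1{p-1}.$$

We begin with what is known for $h=0$ and constant $a,b$. Small solutions may blow up when $p\le p_c=1+\frac2{n-1}$ (Zhou \cite{Z}). For $p>p_c$, which means $s_c>3/2$, the radial Glassey conjecture was verified by Hidano, Wang and Yokoyama \cite{HWY2}. Hidano, Jiang, Lee and Wang \cite{HJLW} obtained global solutions for small radial $H^s$ data with $s_c<s<2$. They asked whether $s=s_c$ is possible, proved that it is for $n=2$, and left higher dimensions open. Critical results are known for integer powers $p\ge3$, by Strichartz estimates (Fang--Wang \cite{FW}). They are also known for quadratic equations in $\ell^1$ Besov spaces (Sterbenz \cite{St1} for $n\ge6$, and \cite{St2} for $n=4$ with angular regularity).

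For the quasilinear equation, the local theory of Smith and Tataru \cite{ST} requires $s>(n+1)/2$ when $p=2$ and $3\le n\le5$. Radial $H^2$ solutions in three dimensions were studied in \cite{ZL,HWY1}. For $n=4$, constant $a,b$ and even $p$, Liu and Wang \cite{LW} proved global existence for small radial data in $H^3\times H^2$. The best result we know is that of Wang \cite[Theorems 1.3 and 1.4 of the arXiv version]{W}: for $p=2$ and $n\ge4$, small radial data in $H^s\times H^{s-1}$ give global solutions whenever $s>n/2$.

We reach the critical regularity itself. Let $P_k$ be the Littlewood--Paley projections, and put
$$\|(f,g)\|_c=\|(\nabla f,g)\|_{\dot B^{n/2-1}_{2,1}}+\|(\nabla f,g)\|_{\dot B^{s_c-1}_{2,p-1}} .$$
For $p=2$ the two terms coincide. Let $\mathcal H_c$ consist of the radial pairs in $H^1\times L^2$ for which this is finite. For an interval $I$, let $E_c(I)$ consist of the radial $\phi\in C(I;H^1)\cap C^1(I;L^2)$ for which the Chemin--Lerner quasi-norm
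$$\|\phi\|_{E_c}=\|2^{k(n/2-1)}e_k(\phi)\|_{\ell^1}+\|2^{k(s_c-1)}e_k(\phi)\|_{\ell^{p-1}},\quad e_k(\phi)=\|P_k\pa\phi\|_{L^\infty(I;L^2)},$$
is finite. Since $F$ has limited smoothness, we call $s$ \emph{admissible} if $s<p+1$ or if $p$ is an even integer.

\begin{theorem}\label{thm1}
Let $n\ge4$ and $p>p_c$, and let $s>\max(n/2,s_c)$ be admissible. There is $\ep_0>0$ such that the following holds for $(f,g)\in\mathcal H_c$ with $\ep=\|(f,g)\|_c\le\ep_0$.
\begin{enumerate}
\item The problem \eqref{eq}--\eqref{data} has a solution $\phi\in E_c([0,\infty))$ with $\|\phi\|_{E_c}\les\ep$. It is the only solution in $E_c([0,T])$, for every $T$.
\item If $3/2\le s'\le s$ and $(f,g)\in H^{s'}\times H^{s'-1}$, then $\pa\phi\in C([0,\infty);H^{s'-1})$ and $\sup_t\|\pa\phi(t)\|_{H^{s'-1}}\les\|(\nabla f,g)\|_{H^{s'-1}}$.
\item On these data, the solution map is continuous into $C([0,T];\mathcal H_c)$, for every $T$.
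\item If $n\ge5$, or if $g\in\dot B^0_{2,1}$, there is a free wave $\phi_+$ such that $\|(\phi-\phi_+,\pt(\phi-\phi_+))(t)\|_c\to0$ as $t\to\infty$.
\end{enumerate}
\end{theorem}

No smallness is required in $H^1\times L^2$ or in $H^s\times H^{s-1}$. For $n=4,5$, an admissible $s$ exists for every $p>p_c$. Besov embeddings give the following improvement of \cite{LW}.

\begin{corollary}\label{cor}
Let $n=4$. Small radial data in $H^s\times H^{s-1}$ give global solutions if
$$s\ge3-\tfrac1{p-1}\ \ (p\ge3),\qquad s>3-\tfrac1{p-1}\ \ (2\le p<3),\qquad s>2\ \ (\tfrac53<p<2).$$
\end{corollary}

One would like to replace $\dot B^{s_c-1}_{2,p-1}$ by $\dot H^{s_c-1}$ for all $p$. Our second result shows that this is impossible, and that the index $p-1$ is exact.

\begin{theorem}\label{thm2}
Let $n\ge3$, $p>p_c$ and $h=0$, and let $s>s_c$ be admissible.
\begin{enumerate}
\item Let $a,b$ be constant. Radial data in $H^1\times L^2$ with $\|(\nabla f,g)\|_{\dot B^{s_c-1}_{2,p-1}}$ small give a global solution. It stays in $H^s\times H^{s-1}$ if the data lie there.
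\item Let $a=1$, $b=0$ and $p-1<q\le\infty$. For every $\delta>0$ there are radial $(f,g)\in H^s\times H^{s-1}$, supported in $|x|\le\delta$, with
$$\|(f,g)\|_{H^1\times L^2}+\|(\nabla f,g)\|_{\dot B^{s_c-1}_{2,q}}<\delta,$$
whose $H^s$ solution has lifespan $T_*<\delta$. Moreover, $\|\pa\phi(t)\|_{\dot B^{s_c-1}_{2,\infty}}$ is unbounded on $[0,T_*)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $3\le n\le6$, Theorem \ref{thm2} applies to every $p>p_c$. With $q=2$ it answers the question of \cite{HJLW} in these dimensions: radial small data global well-posedness in $H^{s_c}$ holds if and only if $p\ge3$. In higher dimensions, neither theorem covers the non-even powers for which no admissible $s$ exists.
\end{remark}

\begin{remark}
When $p\ne2$, the first term of $\|\cdot\|_c$ cannot be weakened either. For $q>1$ there are radial $f\in C_0^\infty$ with $f(0)=2$ and arbitrarily small $\dot B^{n/2}_{2,q}$ norm, and a dilation makes the second term small. For $h(\phi)=\phi$, the equation is then not hyperbolic. So all three ranges in Corollary \ref{cor} are sharp for the class \eqref{eq}. We do not claim sharpness for each individual choice of $h,a,b$.
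\end{remark}

\begin{remark}
For $n=4$, no Sobolev regularity can replace the symmetry, as a plane wave example in the spirit of \cite{L} shows. Consider $\Box\phi=(\pt\phi)^2$ with $f=0$, $g=\ep\chi_1(x_1)\chi_2(x'/\sqrt T)$ and $T=5/\ep$. Here $0\le\chi_1\in C_0^\infty(-1,1)$, $\chi_1(0)=1$, and $\chi_2\in C_0^\infty(\R^3)$ equals $1$ for $|x'|\le2$. Then $\|g\|_{H^s}\les_s\ep^{1/4}$. In the cone $|x-Te_1|\le T+1-t$, a smooth solution is independent of $x'$, and so $(\pt+\pa_1)\phi\ge0$ there. Hence $y=(\pt-\pa_1)\phi(t,te_1)$ satisfies $y'\ge y^2/4$ and $y(0)=\ep$, and it blows up before time $T$.
\end{remark}

As in \cite{HWY1,LW,W}, existence rests on local energy and trace estimates. We use the dyadic $\ell^1$ form of the local energy spaces, as in Metcalfe--Tataru \cite{MT}, together with frequency envelopes (Tao \cite{T}). The trace estimates turn summability over frequencies into summability of $r|\pa\phi|$ and $r|\pa\phi|^{p-1}$ over dyadic annuli, which is what these spaces require. For Theorem \ref{thm2}(2), we start from a large outgoing wave which blows up in the past. A background wave of size $\ep$ at a much larger scale damps it by a factor $e^{-c\ep^{p-1}}$, but adds only $O(\ep^q)$ to the $q$-th power of the norm. When $q>p-1$, repeating this makes the norm arbitrarily small.

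\subsubsection*{Notations}
We write $r=|x|$, $\Box=\pt^2-\Delta$, $\tilde\pa\psi=(\pa\psi,\psi/r)$ and $v_k=P_kv$. The symbol of $P_k$ is radial and supported in $2^{k-1}\le|\xi|\le2^{k+1}$. Let $A_j=\{2^{j-1}\le r\le2^{j+1}\}$, $j\in\mathbb Z$. For a time interval $I$, put $\om_j=\min(2^j,|I|)$ and
\begin{gather*}
\|v\|_Y=\sup_j\om_j^{-1/2}\|v\|_{L^2(I\times A_j)},\qquad \|v\|_N=\sum_j\om_j^{1/2}\|v\|_{L^2(I\times A_j)},\\
\|V\|_M=\sum_j\om_j\|V\|_{L^\infty(I\times A_j)},\qquad |V|_{j,\ga}=\sup_{t\in I}\|V(t,2^j\cdot)\|_{C^\ga(A_0)} .
\end{gather*}
Finally, $X=Y\cap L^\infty L^2$ and $x_k(\psi)=\|\pa\psi_k\|_X$.

\section{Preliminaries}

Let $n\ge3$ and $p>p_c$, so that $\beta<(n-1)/2$. Fix $\ga\in(0,1/4)$ with $\nu:=\frac{n-1}2-\ga>\beta$, and put $\ga_1=\ga\min(1,p-1)$. Fix a non-integer $\rho>\max(1,s-1)$, with $\rho<p$ unless $p$ is even. Then $F\in C^\rho_{\rm loc}$. We set $\pi_{kl}=2^{-\rho\max(k-l,0)}$. Constants are independent of $I$ unless stated otherwise.

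Clearly
$$\|Vv\|_N\le\|V\|_M\|v\|_Y,\qquad \|v\|_N\simeq\sup_{\|z\|_Y\le1}\Big|\iint vz\Big| .$$
The spatial maximal operator satisfies $\|1_{A_j}\M(1_{A_i}v)\|_{L^2}\les2^{-n|i-j|/2}\|v\|_{L^2(A_i)}$, and $\om_i\le2^{|i-j|}\om_j$. Hence $\M$, and with it $P_k$ and $P_{\le k}$, is bounded on $X$, $Y$ and $N$.

We use Peetre's maximal function $v_k^*(x)=\sup_y\jp{2^ky}^{-n}|v_k(x+y)|$. It satisfies $v_k^*\les\M v_k$ (see \cite[\S1.3.1]{Tr}), $2^kv_k^*\les(\nabla v)_k^*$, and
\begin{equation}\label{peetre}
v_k^*(x+y)+2^{-ik}|\nabla^iv_k(x+y)|\les_i\jp{2^ky}^nv_k^*(x).
\end{equation}
In particular $v_k^*$ is essentially constant on $r\le2^{1-k}$, so that
\begin{equation}\label{gain}
\|v_k^*\|_{L^2(I\times A_j)}\les\om_j^{1/2}\min(1,2^{j+k})^{\frac{n-1}2}\|v_k\|_Y .
\end{equation}
For radial $\psi$, define
$$W_\psi(t,x)=\sum_k(\pa\psi)_k^*,\qquad U_\psi(r)=\sum_k2^{kn/2}\jp{2^kr}^{-\nu}e_k(\psi).$$

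\begin{lemma}[Trace estimates]\label{trace}
For radial $\psi$ we have $|\pa\psi|\le W_\psi\les U_\psi$ and
\begin{equation}\label{holder}
|\pa\psi|_{j,\ga}\les U_\psi(2^j),\qquad |\psi|_{j,\ga}\les\sum_k2^{k(n/2-1)}\jp{2^{j+k}}^{-\nu}e_k(\psi).
\end{equation}
Moreover, for $0<\theta<\nu$ and $0<q\le\infty$,
\begin{equation}\label{transfer}
\|2^{j\theta}U_\psi(2^j)\|_{\ell^q_j}\les\|2^{k(n/2-\theta)}e_k(\psi)\|_{\ell^q_k}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u=\pa\psi$. The function $|u_k|$ is radial, so $r^{n-1}|u_k|^2\les\|u_k\|_{L^2}\|\nabla u_k\|_{L^2}$. With Bernstein's inequality, this gives $|u_k|\les2^{kn/2}\jp{2^kr}^{-(n-1)/2}e_k$. The same bound follows for $u_k^*$, and then for $2^{-k}\nabla u_k$, $2^k\psi_k$ and $\nabla\psi_k$. Interpolating between $C^0$ and $C^1$ costs a factor $\jp{2^{j+k}}^\ga$, which proves \eqref{holder}. Finally, \eqref{transfer} is a convolution estimate with the exponentially decaying kernel $2^{i\theta}\jp{2^i}^{-\nu}$.
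\end{proof}

If $n\ge4$, then $\nu>1$. Taking $(\theta,q)=(1,1)$ and $(\beta,p-1)$, and using Bernstein's inequality, we get
\begin{equation}\label{control}
\sum_j2^jU_\psi(2^j)+\Big(\sum_j2^jU_\psi(2^j)^{p-1}\Big)^\beta+\sum_k\|\psi_k^*+2^{-k}(\pa\psi)_k^*\|_{L^\infty}\les\|\psi\|_{E_c}.
\end{equation}
In particular, $|H(\psi)|_{j,\ga}\les1$ for smooth $H$ when $\|\psi\|_{E_c}\les1$.

The multiplier in the next lemma is the one used in \cite{MS}. We give the proof because we need a hypothesis with no decay assumption on $c-1$ itself.

\begin{lemma}[Local energy estimates]\label{LE}
Let $c$ be radial, with $|c-1|\le1/2$ and $\|\pa c\|_M$ sufficiently small. Let $\psi\in C^1(I;H^\infty)$ be radial, with $\pt^2\psi\in L^1_{\rm loc}L^2$. Then for $t_0\in I$,
$$\|\tilde\pa\psi\|_X\les\|\pa\psi(t_0)\|_{L^2}+\|\pt^2\psi-c\Delta\psi\|_{N+L^1L^2}.$$
For $c=1$, this holds for all radial finite energy solutions.
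\end{lemma}

\begin{proof}
We may assume that $I$ is bounded, so that the left side is finite. Put $\varrho=1/c$, $G=\pt^2\psi-c\Delta\psi$, $\zeta=r/(r+R)$ and $Z=\zeta\pa_r+\frac{n-1}{2r}\zeta$. Multiplying $\varrho\psi_{tt}-\Delta\psi=\varrho G$ by $\psi_t$ and by $Z\psi$ gives
$$\frac12\frac d{dt}\int(\varrho\psi_t^2+\psi_r^2)\,dx=\int\big(\varrho G\psi_t+\tfrac12\varrho_t\psi_t^2\big)\,dx,$$
\begin{multline*}
\frac d{dt}\int\varrho\psi_tZ\psi\,dx+\int\Big(\frac{\zeta'}2(\varrho\psi_t^2+\psi_r^2)-\frac{n-1}4\psi^2\Delta\frac1{r+R}\Big)dx\\
=\int\big((\varrho G+\varrho_t\psi_t)Z\psi-\tfrac12\zeta\varrho_r\psi_t^2\big)\,dx .
\end{multline*}
Here $|Z\psi|\les|\tilde\pa\psi|$, $\zeta'=R(r+R)^{-2}$ and $-\Delta(r+R)^{-1}\ge2Rr^{-1}(r+R)^{-3}$. Taking $R=2^j$ and using Hardy's inequality, we obtain
$$\|\tilde\pa\psi\|_X^2\les\|\pa\psi(t_0)\|_{L^2}^2+\|G\|_{N+L^1L^2}\|\tilde\pa\psi\|_X+\|\pa c\|_M\|\tilde\pa\psi\|_X^2 ,$$
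which proves the estimate. For the last claim, apply it to $P_{\le m}\psi$ and let $m\to\infty$.
\end{proof}

\begin{lemma}[Compositions]\label{comp}
Let $n\ge4$, $\|\psi\|_{E_c}\le1$ and $u=\pa\psi$. Then
\begin{align}
\label{compF}\|P_kF(\psi,u)\|_N&\les\|W_\psi^{p-1}\|_M\sum_l\pi_{kl}\|u_l\|_Y,\\
\label{comph}2^k\|P_kh(\psi)\|_Y&\les\sum_l\pi_{kl}\|u_l\|_Y .
\end{align}
If $a,b$ are constant, \eqref{compF} holds for $n\ge3$, with no condition on $\|\psi\|_{E_c}$.
\end{lemma}

\begin{proof}
Write $W=W_\psi$ and $z=(\psi,u)$. If $a,b$ are constant, omit the component $\psi$ throughout. First,
$$|F(z)-F(z_{\le k})|\les W^{p-1}\sum_{l>k}(u_l^*+W\psi_l^*).$$
To treat $F(z_{\le k})$, fix $(t,x)$ with $0<W(x)<\infty$, and set
$$\tau_l=\psi_l^*(x)+\frac{u_l^*(x)}{W(x)},\qquad \lambda^\rho=\sum_{l\le k}2^{l\rho}\tau_l .$$
We may assume $\lambda>0$. Since $\sum\tau_l\les1$, H\"older's inequality gives $\sum_{l\le k}2^{li}\tau_l\les\lambda^i$ for $0\le i\le\rho$. By \eqref{peetre}, the function
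$$\mathcal Z(y)=\big(\psi_{\le k},u_{\le k}/W(x)\big)(x+y/\lambda)$$
has $C^\rho$ norm $O(\jp{2^kR}^n)$ on the ball $|y|\le\lambda R$, for every $R$. Its first component is bounded. Hence $F(\mathcal Z)$ has $C^\rho$ norm $O(\jp{2^kR}^C)$ on that ball. By homogeneity and Taylor's formula, $F(z_{\le k}(x+y))$ differs from a polynomial in $y$ by $O(W(x)^p\jp{2^ky}^C(\lambda|y|)^\rho)$. Since $P_k$ annihilates polynomials,
$$|P_kF(z_{\le k})|\les W^p2^{-k\rho}\lambda^\rho=W^{p-1}\sum_{l\le k}\pi_{kl}(u_l^*+W\psi_l^*).$$
Next, by \eqref{control} and because $\pi_{kl}$ is nondecreasing in $l$,
$$\sum_l\pi_{kl}W\psi_l^*\les\sum_l\pi_{kl}2^l\psi_l^*+\sum_i\pi_{ki}u_i^*\sum_{l<i}\psi_l^*\les\sum_l\pi_{kl}u_l^* .$$
This proves \eqref{compF}. The same argument for $h$, with $\rho+1$ in place of $\rho$ and without the component $u$, proves \eqref{comph}.
\end{proof}

\begin{lemma}[Products]\label{prod}
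We have
$$\|P_k(Vv_l)\|_N\les2^{-\ga_1|k-l|}\|v_l\|_Y\sum_j\om_j\min(1,2^{j+l})^{\frac{n-2}2}|V|_{j,\ga_1}.$$
\end{lemma}

\begin{proof}
Write $V=\sum V^j$, using a smooth dyadic partition of unity subordinate to the $A_j$. By duality, we must estimate $B_j=\iint V^jv_lz_k$ for $\|z\|_Y\le1$. Trivially $|B_j|\les|V|_{j,\ga_1}\iint_{I\times A_j}v_l^*z_k^*$, which by \eqref{gain} suffices for $|k-l|\le3$.

Otherwise $v_lz_k$ has frequency $\simeq2^m$, where $m=\max(k,l)$. So for some Schwartz function $K$ of mean zero,
$$B_j=\int2^{mn}K(2^my)\iint\big(V^j(x-y)-V^j(x)\big)v_lz_k(x)\,dx\,dt\,dy .$$
The difference is $O(|V|_{j,\ga_1}(2^{-j}|y|)^{\ga_1})$, and it vanishes unless $x$ or $x-y$ lies in $A_j$. By \eqref{peetre}, the trivial bound therefore improves by the factor $2^{-\ga_1(j+m)}$. Now apply \eqref{gain}, and note that
$$\big(\min(1,2^{j+l})\min(1,2^{j+k})\big)^{\frac{n-1}2}\le\min(1,2^{j+l})^{\frac{n-2}2}\,2^{\ga_1(j+\min(k,l))}.\qedhere$$
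\end{proof}

\begin{lemma}[Commutators]\label{comm}
Let $n\ge4$, $\|\phi\|_{E_c}\le1$ and $c=1-h(\phi)$. Then
$$\|[P_k,c]\Delta\psi_l\|_N\les2^{-\ga_1|k-l|}\|\phi\|_{E_c}\|\nabla\psi_l\|_Y .$$
\end{lemma}

\begin{proof}
The function $c$ is radial, and $|\nabla c|\les U:=U_\phi$, which is nonincreasing in $r$. Hence $|c(x)-c(y)|\les|x-y|(U(x)+U(y))$. It follows that $|[P_k,c]v|\les2^{-k}(U\M v+\M(Uv))$, and so
\begin{equation}\label{comm0}
\|[P_k,c]v\|_N\les2^{-k}\|\phi\|_{E_c}\|v\|_Y .
\end{equation}
This settles the case $l\le k+3$. For $l\ge k+4$, put $\tilde P_l=P_{l-1}+P_l+P_{l+1}$. Then
$$[P_k,c]\Delta\psi_l=P_k(c\Delta\psi_l)=-\operatorname{div}P_k[\tilde P_l,c]\nabla\psi_l-P_k(\nabla c\cdot\nabla\psi_l).$$
Apply \eqref{comm0} to the first term. Apply Lemma \ref{prod} to the second, with $|\nabla c|_{j,\ga_1}\les U(2^j)$.
\end{proof}

\section{Global Existence}

In this section $n\ge4$, and we prove Theorem \ref{thm1}. We write $L_\phi=\pt^2-(1-h(\phi))\Delta$ and $F[\phi]=F(\phi,\pa\phi)$. By \eqref{control}, Lemma \ref{LE} applies to $L_\phi$ when $\|\phi\|_{E_c}\le\ep_1$, for a small constant $\ep_1$.

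\subsection{Approximate solutions}
Let $\phi^{-1}=0$, and define $\phi^m$ for $m\ge0$ by
\begin{equation}\label{iter}
L_{\phi^{m-1}}\phi^m=P_{\le m}F[\phi^{m-1}],\qquad(\phi^m,\pt\phi^m)(0)=P_{\le m}(f,g).
\end{equation}
As long as $\|\phi^{m-1}\|_{E_c}\le\ep_1$, linear theory gives a radial solution $\phi^m\in C^2([0,\infty);H^\infty)$.

We may assume $(f,g)\ne0$. Fix $\si_+\in(s-1,\rho)$, and define the envelope
$$\alpha_k=\sup_l\min\big(2^{(l-k)/4},2^{\si_+(l-k)}\big)\|P_l(\nabla f,g)\|_{L^2}.$$
Then $2^{-\si_+(l-k)}\alpha_k\le\alpha_l\le2^{-(l-k)/4}\alpha_k$ for $l\ge k$. Consequently, for $1/4<\si<\si_+$ and $q>0$,
\begin{equation}\label{env}
\sum_l\pi_{kl}\alpha_l\les\alpha_k,\qquad\|2^{k\si}\alpha_k\|_{\ell^q}\les\|(\nabla f,g)\|_{\dot B^\si_{2,q}} .
\end{equation}

\subsection{A-priori estimates}
We need one estimate for each frequency, and one for differences.

\begin{lemma}\label{high}
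If $\|\phi\|_{E_c}\le\ep_1$, $\psi\in E_c$ and $c=1-h(\phi)$, then
$$\|[P_k,c]\Delta\psi\|_N\les\|\phi\|_{E_c}\sum_{l\ge k-3}x_l(\psi)+\|\psi\|_{E_c}\sum_l\pi_{kl}x_l(\phi).$$
\end{lemma}

\begin{proof}
Lemma \ref{comm} handles $\psi_l$ for $l\ge k-3$. What remains is
$$-P_k\Big(\sum_{|i-k|\le2}P_ih(\phi)\,\Delta\psi_{\le k-4}\Big).$$
Since $|\Delta\psi_{\le k-4}|\les2^kU_\psi$, the bound follows from \eqref{control} and \eqref{comph}.
\end{proof}

For a bounded interval $I$, put $\kappa=\ga_1/2$, $\mu_k=\min(1,2^k|I|)^\kappa$ and
$$\|w\|_D=\sum_k\mu_kx_k(w),\quad\|G\|_{D'}=\sum_k\mu_k\|G_k\|_N,\quad\|\psi\|_{Z}=\sum_k2^{k(n/2-1)}x_k(\psi).$$
By Bernstein's inequality, $x_k(w)\les\jp{2^k|I|}^{1/2}e_k(w)$. Hence $\|w\|_D<\infty$ for every $w\in E_c(I)$.

\begin{lemma}\label{diff}
Let $\|\phi\|_{E_c},\|\tilde\phi\|_{E_c}\le\ep_1$ and $w=\tilde\phi-\phi$. Let $v\in E_c(I)$ with $\pt^2v\in L^1L^2$. If $\ep_1$ is small, then
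\begin{align}
\label{d1}\|v\|_D&\les\sum_k\mu_k\|\pa v_k(t_0)\|_{L^2}+\|L_{\tilde\phi}v\|_{D'},\\
\label{d2}\|(h(\tilde\phi)-h(\phi))\Delta\psi\|_{D'}&\les\|\psi\|_Z\|w\|_D,\\
\label{d3}\|F[\tilde\phi]-F[\phi]\|_{D'}&\les(\ep_1^{p-1}+\|\phi\|_Z)\|w\|_D .
\end{align}
\end{lemma}

\begin{proof}
We have $L_{\tilde\phi}v_k=P_kL_{\tilde\phi}v+[P_k,c]\Delta v$ with $c=1-h(\tilde\phi)$, and $\mu_k\le2^{\kappa|k-l|}\mu_l$. So Lemmas \ref{LE} and \ref{comm} give \eqref{d1}, after absorbing a term $C\ep_1\|v\|_D$.

Next, $2^{-j}\om_j\le\mu_k2^{\kappa|j+k|}$ and $\nu>\frac{n-2}2+\kappa$. Hence \eqref{holder} gives
\begin{equation}\label{wM}
\sum_j\om_j2^{j\frac{n-4}2}|w|_{j,\ga}\les\sum_k\mu_ke_k(w)\sum_i2^{\kappa|i|+i\frac{n-2}2}\jp{2^i}^{-\nu}\les\|w\|_D .
\end{equation}
We have $|h(\tilde\phi)-h(\phi)|_{j,\ga_1}\les|w|_{j,\ga}$ and, since $n\ge4$, $\min(1,2^{j+l})^{\frac{n-2}2}\le2^{(j+l)\frac{n-4}2}$. Thus Lemma \ref{prod} and \eqref{wM} give
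$$\|P_k((h(\tilde\phi)-h(\phi))\Delta\psi_l)\|_N\les2^{-\ga_1|k-l|}2^{l(n/2-1)}x_l(\psi)\|w\|_D .$$
Summing proves \eqref{d2}.

For \eqref{d3}, let $u=\pa\phi$. By Euler's identity, $F[\tilde\phi]-F[\phi]=V_1\cdot\pa w+V_2\cdot u$, where
$$V_1=\int_0^1F_u(\tilde\phi,u+\tau\pa w)\,d\tau,\qquad V_2=\frac1p\big(F_u(\tilde\phi,u)-F_u(\phi,u)\big).$$
As a function of $u$, $F_u$ is homogeneous of degree $p-1$ and locally H\"older continuous of order $\min(1,p-1)$. So \eqref{holder} and \eqref{control} imply
$$|V_1|_{j,\ga_1}\les(U_\phi+U_{\tilde\phi})(2^j)^{p-1},\qquad|V_2|_{j,\ga_1}\les U_\phi(2^j)^{p-1}|w|_{j,\ga}\les2^{-j}|w|_{j,\ga}.$$
Lemma \ref{prod} now bounds the first term by $C\ep_1^{p-1}\|w\|_D$. Using $\min(1,2^{j+l})\le2^{j+l}$ and \eqref{wM}, it bounds the second by $C\|\phi\|_Z\|w\|_D$.
\end{proof}

\subsection{Boundedness of the approximate solutions}

\begin{lemma}\label{bdd}
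There is $C_0$ such that, if $\ep_0$ is small, then on $[0,\infty)$, for all $m$ and $k$,
\begin{equation}\label{bounds}
x_k(\phi^m)\le C_0\alpha_k,\qquad\|\pa\phi^m\|_X\le C_0\|(\nabla f,g)\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
Assume \eqref{bounds} for $m-1$. By \eqref{env}, $\|\phi^{m-1}\|_{E_c}\les C_0\ep$, so $\phi^m$ is defined. On a bounded interval $[0,T]$, the number $A=\sup_kx_k(\phi^m)/\alpha_k$ is finite, because $\phi^m$ is smooth and $\alpha_k\ge\min(1,2^{-\si_+k})\alpha_0$. Also $\|\phi^m\|_{E_c}\les A\ep$.

Apply Lemma \ref{LE} to $P_k\phi^m$, and use Lemma \ref{high}, \eqref{compF} and \eqref{env}. We get
$$A\le C\big(1+C_0\ep A+C_0(C_0\ep)^{p-1}\big),$$
with $C$ independent of $T$ and $C_0$. Thus $A\le C_0$ if $C_0\ge4C$ and $\ep_0$ is small. The second bound follows from Lemma \ref{LE} and $\|F[\phi^{m-1}]\|_N\les(C_0\ep)^{p-1}\|\pa\phi^{m-1}\|_X$.
\end{proof}

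\subsection{Convergence}
Fix $I=[0,T]$ and let $w^m=\phi^{m+1}-\phi^m$. Then
$$L_{\phi^m}w^m=(h(\phi^{m-1})-h(\phi^m))\Delta\phi^m+P_{\le m}(F[\phi^m]-F[\phi^{m-1}])+P_{m+1}F[\phi^m],$$
and the data of $w^m$ are $P_{m+1}(f,g)$. Since $\|\phi^m\|_Z\les\ep$, Lemma \ref{diff} and \eqref{compF} give
$$\|w^m\|_D\le\tfrac12\|w^{m-1}\|_D+C\alpha_m .$$
As $\sum_{m\ge0}\alpha_m<\infty$, the sequence $\phi^m$ is Cauchy in $D$. By \eqref{bounds} and dominated convergence, it is Cauchy for $\|\cdot\|_{E_c(I)}$.

The energies are bounded, so $\phi^m$ is also Cauchy in $L^\infty_{t,x}$, and $\pa\phi^m$ is Cauchy in $L^\infty\dot H^1$. Since $|\pa\phi^m|^{p-1}\les1/r$, Hardy's inequality shows that $F[\phi^m]$ and $h(\phi^{m-1})\Delta\phi^m$ converge in $L^\infty L^2$. By the energy inequality for $\Box$, $\phi^m$ converges in $C(I;H^1)\cap C^1(I;L^2)$.

As $T$ is arbitrary, the limit $\phi$ is a global solution, and it satisfies \eqref{bounds}. With \eqref{env}, this proves the existence claim in (1), as well as (2).

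\subsection{Uniqueness, continuity and scattering}
Let $\tilde\phi$ be a solution with $\|\tilde\phi\|_{E_c(I)}\le\ep_1$, and let $w=\tilde\phi-\phi$. As above, $\pt^2w\in L^\infty L^2$. Moreover,
$$L_{\tilde\phi}w=(h(\phi)-h(\tilde\phi))\Delta\phi+F[\tilde\phi]-F[\phi],$$
so Lemma \ref{diff} gives
\begin{equation}\label{lip}
\|w\|_D\les\sum_k\mu_k\|\pa w_k(t_0)\|_{L^2}.
\end{equation}

Suppose that a solution $\tilde\phi\in E_c([0,T])$, of any size, agrees with $\phi$ up to time $t_0<T$. By dominated convergence, $\|\tilde\phi\|_{E_c([t_0,t_0+\tau])}\to\|(\phi,\pt\phi)(t_0)\|_c\les\ep$ as $\tau\to0$. So \eqref{lip} applies on a short interval and gives $w=0$ there. This proves uniqueness.

If a sequence of data converges in $\mathcal H_c$, then \eqref{lip} gives convergence of each frequency piece on $[0,T]$. The envelopes converge in the weighted sequence spaces defining $E_c$, so by \eqref{bounds} the frequency tails are uniformly small. Hence the solutions converge for $\|\cdot\|_{E_c([0,T])}$. Convergence in $H^1\times L^2$ follows as in the previous subsection. This proves (3).

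For (4), we first check that $\phi\in M([0,\infty))$. If $n\ge5$, this follows from $|\phi|\les\min(1,r^{1-n/2})$. If $n=4$, then $(\nabla f,g)\in\dot B^0_{2,1}$; apply \eqref{lip} and \eqref{wM} with $\tilde\phi=0$, and let $T\to\infty$. By Lemmas \ref{high} and \ref{comp},
$$\Box\phi_k=-h(\phi)\Delta\phi_k+[P_k,c]\Delta\phi+P_kF[\phi]\in N([0,\infty)).$$
The $N([T,\infty))$ norm of this function tends to zero as $T\to\infty$, so each $\phi_k$ scatters in energy, by Lemma \ref{LE}. Dominated convergence and \eqref{bounds} complete the proof of Theorem \ref{thm1}. \qed

\section{Sharpness of the critical space}

In this section we prove Theorem \ref{thm2}. Thus $n\ge3$, $h=0$, and $a,b$ are constant. Put $\si=s-1$ and $\si_c=s_c-1$.

\subsection{The semilinear problem}
For radial $\phi$, define
$$\|\phi\|_S=\|2^{k\si}x_k(\phi)\|_{\ell^2},\qquad\|\phi\|_{S_c}=\|2^{k\si_c}x_k(\phi)\|_{\ell^{p-1}},\qquad[\phi]=\|W_\phi^{p-1}\|_M .$$
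By Lemma \ref{trace} and interpolation,
\begin{equation}\label{interp}
[\phi+\psi]\les[\phi]+[\psi],\qquad[\phi]^\beta\les\|\phi\|_{S_c}\les\|\pa\phi\|_X^{1-\si_c/\si}\|\phi\|_S^{\si_c/\si}.
\end{equation}
Lemma \ref{trace} and dominated convergence also give the following criterion.

\smallskip
\noindent$(*)$ \emph{Suppose that $e_k(\phi^i)\les\min(1,2^{-k\si})$ on intervals $I_i$, uniformly in $i$. If $|I_i|\to0$, or if $\|\pa\phi^i_k\|_{L^\infty(I_i\times\R^n)}\to0$ for each $k$, then $[\phi^i]_{I_i}\to0$.}
\smallskip

Given data, let $\phi_{\rm lin}$ be the free solution, and let $\mathcal T\phi$ be the solution of $\Box\mathcal T\phi=F(\pa\phi)$. Lemma \ref{LE} bounds $\phi_{\rm lin}$ in $S$ and $S_c$ by the norms of $(\nabla f,g)$ in $\dot H^\si$ and $\dot B^{\si_c}_{2,p-1}$. With \eqref{compF}, it also gives
\begin{equation}\label{T}
\begin{gathered}
\|\mathcal T\phi-\phi_{\rm lin}\|_S\les[\phi]\|\phi\|_S,\qquad\|\mathcal T\phi-\phi_{\rm lin}\|_{S_c}\les[\phi]\|\phi\|_{S_c},\\
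\|\pa(\mathcal T\phi-\mathcal T\psi)\|_X\les([\phi]+[\psi])\|\pa(\phi-\psi)\|_X .
\end{gathered}
\end{equation}
We use the metric $\|\pa(\phi-\psi)\|_X$ on radial functions with the given data and $\pa\phi\in X\cap CL^2$. Balls of $S$ and $S_c$ are closed in this metric.

If $\ep=\|(\nabla f,g)\|_{\dot B^{\si_c}_{2,p-1}}$ is small, then $\mathcal T$ is a contraction on $\{\|\phi\|_{S_c}\le C\ep\}$, with $I=[0,\infty)$. It preserves the additional condition $\|\phi\|_S\le C\|(\nabla f,g)\|_{\dot H^\si}$. This proves Theorem \ref{thm2}(1).

By $(*)$, the same estimates give local existence for large radial data in $H^s\times H^{s-1}$, for a time depending only on their norm. If two radial solutions have $\pa\phi\in L^\infty H^\si$, their difference solves $\Box w=V\cdot\pa w$. On short intervals, $\pa w\in X$ by Hardy's inequality, and $V$ is small in $M$ by $(*)$. So $w$ is given by a Neumann series. This yields uniqueness and finite speed of propagation for $\pa\phi$.

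\begin{lemma}[Stability]\label{stab}
There is $\eta_1>0$ with the following property. Let $z^i$ be radial on $[t_i,\infty)$, with $\pa z^i\in X\cap CL^2$ and
$$\sup_i\|z^i\|_S<\infty,\qquad[z^i]\le\eta_1,\qquad\delta_i:=\|\Box z^i-F(\pa z^i)\|_{N+L^1L^2}\to0 .$$
Then for large $i$, the solution $\phi^i$ with the data of $z^i$ at $t_i$ exists on $[t_i,\infty)$. It satisfies $\pa\phi^i\in X$, $\|\phi^i\|_S<\infty$ and $\|\phi^i-z^i\|_{S_c}\to0$.
\end{lemma}

\begin{proof}
Let $A=\sup\|z^i\|_S$, and consider the set $\{\|\phi\|_S\le C_1A,\ \|\pa(\phi-z^i)\|_X\le C_1\delta_i\}$. By \eqref{interp}, its elements satisfy $\|\phi-z^i\|_{S_c}=o(1)$, and hence $[\phi]\les\eta_1$ for large $i$. Also $\|\pa(\mathcal Tz^i-z^i)\|_X\les\delta_i$. By \eqref{T}, $\mathcal T$ is a contraction on this set if $C_1$ is large and $\eta_1$ is small.
\end{proof}

From now on, the equation is $\Box\phi=F(\phi_t)=|\phi_t|^p$, which is invariant under time reversal. Let $\mathcal G$ be the set of radial solutions on $[0,\infty)$ with compactly supported data and $\|\pa\phi\|_X+\|\phi\|_S<\infty$.

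\begin{lemma}\label{asymp}
Let $\phi\in\mathcal G$ and $\eta>0$. As $t\to\infty$, $\|\pa\phi_k(t)\|_{L^2}$ has a limit $d_k(\phi)$, and
$$[\phi]_{[t,\infty)}\to0,\qquad t^{-1}\|\phi(t)\|_{L^2}\to0,\qquad\|\pa\phi(t)\|_{L^2(|r-t|\ge\eta t)}\to0 .$$
\end{lemma}

\begin{proof}
Since $\Box\phi\in N$, there is a free wave $\phi_+$ with $\|\pa(\phi-\phi_+)(t)\|_{L^2}\to0$. The norms $\|P_k\pa\phi_+(t)\|_{L^2}$ are constant, and
$$\|P_k\pa\phi_+(t)\|_{L^\infty}+t^{-1}\|\phi_+(t)-\phi_+(0)\|_{L^2}+\|\pa\phi_+(t)\|_{L^2(|r-t|\ge\eta t)}\to0 .$$
Indeed, this is classical for data with Fourier transform in $C_0^\infty(\R^n\setminus0)$, and it follows in general by density. These properties pass to $\phi$, and $(*)$ finishes the proof.
\end{proof}

\subsection{A solution which blows up in the past}
We use a variant of the test function method of \cite{YZ,ZH}, adapted to incoming waves.

\begin{lemma}\label{seed}
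There are $\phi^0\in\mathcal G$ and $T>2$ with the following property. If $\phi\in\mathcal G$ and $\pa\phi(0)=\pa\phi^0(0)$ for $r\le4T$, then $\phi$ does not extend as an $H^s$ solution to $[1-T,0]$. As long as it exists in that interval, $\pa\phi=0$ for $r\le1$.
\end{lemma}

\begin{proof}
Fix $\varphi\in C_0^\infty(0,1)$ with $B=\int\varphi(y)e^{-y}dy$ large, and put
$$z=r^{-(n-1)/2}\varphi(r-t-T),\qquad t\ge0 .$$
Then $\Box z=\frac{(n-1)(n-3)}{4r^2}z$. As $T\to\infty$, we have $\Box z\to0$ in $L^1H^m$ for every $m$. Also $F(z_t)\to0$ in $L^1L^2$, because $p>p_c$. By Lemma \ref{LE}, $\|\pa z\|_X+\|z\|_S$ stays bounded, and $[z]\to0$ by $(*)$. So for large $T$, Lemma \ref{stab} gives $\phi^0\in\mathcal G$ with the data of $z$.

Let $\phi$ be as in the statement, and put $\psi(t)=\phi(-t)$. Subtract a constant so that $\psi(0)=z(0)$ for $r\le4T$. For $0\le t\le T-1$, finite speed of propagation gives $\psi=0$ for $r\le T-t$ and for $2T\le r\le3T$. This proves the last claim. It also allows us to replace $\psi$ by zero for $r\ge3T$.

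Suppose that $\psi$ exists on $[0,T-1]$. Let $\Psi>0$ be the radial decaying solution of $\Delta\Psi=\Psi$ on $\R^n\setminus0$, normalized by $|\mathbb S^{n-1}|r^{(n-1)/2}e^r\Psi\to1$ as $r\to\infty$. Put
$$(J_0,J_1,Q)=\int(\psi,\psi_t,|\psi_t|^p)\,e^{T-t}\Psi\,dx .$$
The equation gives
$$(J_1+J_0)'=Q,\qquad(J_1-J_0)'=-2(J_1-J_0)+Q .$$
As $T\to\infty$, we have $J_0(0)\to B$ and $J_1(0)\to\int\varphi'e^{-y}dy=B$. So for large $T$, we have $H:=J_1+J_0\ge B$ and $J_1-J_0\ge-B/2$ on $[0,T-1]$. Hence $J_1\ge H/4$.

On $[T-2,T-1]$, H\"older's inequality gives $Q\ge c_0J_1^p$, with $c_0>0$ depending only on $n$ and $p$. Thus $H'\ge c_04^{-p}H^p$ and $H\ge B$ on an interval of length one. This is impossible for large $B$.
\end{proof}

\subsection{Damping by a small wave}
For radial $\Theta$ on $[0,\infty)$, define
$$\Lambda(\Theta)=\int_0^\infty F'(\Theta_t)(t,te_1)\,dt,\qquad F'(v)=p|v|^{p-2}v .$$
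Since $\int_0^\infty|\Theta_t(t,te_1)|^{p-1}dt\les[\Theta]\les\|\Theta\|_{S_c}^{p-1}$, the functional $\Lambda$ is continuous on $S_c$. It is positively homogeneous of degree $p-1$.

\begin{lemma}\label{back}
There is $c_1>0$ such that, for all small $\ep>0$, some $\Theta\in\mathcal G$ satisfies $\pa\Theta(0)=0$ for $r\le1$, $\|\Theta\|_{S_c}\les\ep$ and $\Lambda(\Theta)\le-c_1\ep^{p-1}$.
\end{lemma}

\begin{proof}
Choose $\varphi\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. Adjust it on $(-\infty,-1)$ so that its first $n$ moments vanish. Consider the radial free wave
$$\Theta^0=\int_{\mathbb S^{n-1}}\varphi(t+x\cdot\om)\,d\om .$$
Its data lie in $H^\infty$, since their Fourier transforms are $O(\jp\xi|\xi|^{1-n}|\hat\varphi(\pm|\xi|)|)$. Also $\pa\Theta^0(0)=0$ for $r\le1$. On the cone $r=t$ we have $t+x\cdot\om\ge0$, so $\Theta^0_t\le0$ there, and it does not vanish identically. Thus $\Lambda(\Theta^0)<0$.

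By continuity, $\Lambda(\Theta^1)<0$ for the free wave $\Theta^1$ whose data are those of $\Theta^0$, cut off smoothly at a large radius. Let $\Theta$ be the nonlinear solution with the data of $\ep\Theta^1$. By \eqref{T}, $\|\Theta-\ep\Theta^1\|_{S_c}\les\ep^p$. Hence $\ep^{1-p}\Lambda(\Theta)\to\Lambda(\Theta^1)$.
\end{proof}

It suffices to prove Theorem \ref{thm2}(2) for $p-1<q<\infty$. For $\phi\in\mathcal G$, dominated convergence gives
$$\mathcal N(\phi):=\|2^{k\si_c}d_k(\phi)\|_{\ell^q}=\lim_{t\to\infty}\|\pa\phi(t)\|_{\dot B^{\si_c}_{2,q}} .$$

\begin{lemma}\label{damp}
Let $\Theta$ be given by Lemma \ref{back}, with $\ep$ below a constant depending only on $n,p,s$. For every $\phi\in\mathcal G$ there are $\phi^i\in\mathcal G$ and $L_i\to\infty$ such that $\pa\phi^i(0)=\pa\phi(0)$ for $r\le L_i$, and
$$\limsup_{i\to\infty}\mathcal N(\phi^i)^q\le e^{q\Lambda(\Theta)/2}\mathcal N(\phi)^q+\mathcal N(\Theta)^q .$$
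\end{lemma}

\begin{proof}
Let $V=F'(\Theta_t)$, which is continuous for $x\ne0$, and let $v_0(\tau)=V(\tau,\tau e_1)$. Then $v_0=0$ on $(0,1/2]$, and $\|v_0\|_{L^1}\les\ep^{p-1}$. Take $v\in C_0^\infty(1/2,\infty)$ with $\|v\|_{L^1}\le1$. For dyadic $L$, put
$$\Gamma(t)=\exp\Big(\frac12\int_0^{t/L}v\Big),\qquad\Theta^L=L^{1-\beta}\Theta(t/L,x/L),\qquad z=\Theta^L+\Gamma\phi .$$
The function $\Theta^L$ is a solution, with $[\Theta^L]=[\Theta]$ and $\|\Theta^L\|_S\to0$ as $L\to\infty$. For large $L$ and $t\le L/4$, we have $\Gamma=1$, and $\pa\Theta^L$ and $\pa\phi$ have disjoint supports. So $z$ is an exact solution for $t\le L/4$. We check the hypotheses of Lemma \ref{stab} on $[L/4,\infty)$. Limits are taken as $L\to\infty$ with $v$ fixed.

\emph{Size of $z$.} The derivatives $\Gamma'=O(L^{-1})$ and $\Gamma''=O(L^{-2})$ are supported where $t\simeq L$. There $\|\phi\|_{L^2}=o(L)$ by Lemma \ref{asymp}, and $\|\phi\|_{L^2(A_j)}\les2^j$ by Hardy's inequality. Hence $\|\phi\|_{L^2(A_j)}\le2^{j/2}o(L^{1/2})$, uniformly in $j$. It follows that
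\begin{equation}\label{lower}
\|\Gamma'\phi\|_X+\|\Gamma''\phi\|_{L^1L^2}\to0 .
\end{equation}
Also $\|\Gamma'\phi_k\|_X\les L^{-1}2^{-k}x_k(\phi)$, and $\Gamma\le2$. Thus $y=\Gamma\phi$ satisfies
$$\|\pa y\|_X+\|y\|_S\le2\|\pa\phi\|_X+2\|\phi\|_S+o(1).$$
Moreover $[y]\to0$, by $(*)$, \eqref{lower} and the decay of $\|\pa\phi_k(t)\|_{L^\infty}$. So $\limsup\|z\|_S$ is bounded independently of $v$. If $\ep$ is small, then $[z]\le\eta_1$ for large $L$.

\emph{The error.} With $\theta=\pt\Theta^L$, we have
$$\mathcal E:=\Box z-F(z_t)=\Gamma F(\phi_t)+2\Gamma'\phi_t+\Gamma''\phi-\big(F(\theta+y_t)-F(\theta)\big).$$
The first term tends to zero in $N$, since $[\phi]_{[L/4,\infty)}\to0$. For every $\eta>0$, homogeneity gives
$$|F(\theta+y_t)-F(\theta)-F'(\theta)y_t|\le\eta|\theta|^{p-1}|y_t|+C_\eta|y_t|^p .$$
The $N$ norm of the right side is at most $(\eta[\Theta]+C_\eta[y])\|\pa y\|_X$, so the left side tends to zero in $N$. Using \eqref{lower} and $y_t=\Gamma\phi_t+\Gamma'\phi$, we conclude that
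$$\mathcal E=\Gamma L^{-1}\big(v(t/L)-V(t/L,x/L)\big)\phi_t+o(1)\quad\text{in }N+L^1L^2 .$$

Let $V_K=V1_{\{t\le K,\ r\ge1/K\}}$, which is bounded. By Lemma \ref{asymp} for $\Theta$, $\|V-V_K\|_M\to0$ as $K\to\infty$. Replacing $V$ by $V_K$ changes $\mathcal E$ by $O(\|V-V_K\|_M\|\pa\phi\|_X)$ in $N$, uniformly in $L$. For large $K$, the $L^1L^2$ norm of the remaining term is at most
$$2\int_{1/4}^K\big\|\big(v(\tau)-V_K(\tau,x/L)\big)\phi_t(L\tau,x)\big\|_{L^2_x}\,d\tau .$$
By Lemma \ref{asymp}, $\phi_t(L\tau)$ concentrates where $r/L$ is close to $\tau$. So the integrand is bounded, and its upper limit is at most $|v(\tau)-v_0(\tau)|\,\|\pa\phi\|_X$. Letting $L\to\infty$ and then $K\to\infty$, we obtain
$$\limsup_{L\to\infty}\|\mathcal E\|_{N+L^1L^2}\le2\|v-v_0\|_{L^1}\|\pa\phi\|_X .$$

\emph{Conclusion.} Choose $v_i\to v_0$ in $L^1$, and then $L_i\to\infty$ fast enough. Lemma \ref{stab} applies to the corresponding functions $z^i$. Extending the resulting solutions by $z^i$ on $[0,L_i/4]$, we get $\phi^i\in\mathcal G$ with $\pa\phi^i(0)=\pa\phi(0)$ for $r\le L_i$. For large $t$, $\Gamma$ equals a constant $\Gamma_i$, and $\Gamma_i\to e^{\Lambda(\Theta)/2}$. Hence
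$$d_k(\phi^i)\le\Gamma_id_k(\phi)+d_k(\Theta^{L_i})+x_k(\phi^i-z^i).$$
After multiplication by $2^{k\si_c}$, the last term tends to zero in $\ell^{p-1}\subset\ell^q$. The middle term is the fixed sequence $2^{k\si_c}d_k(\Theta)$, shifted by $\log_2L_i\to\infty$. So the $q$-th powers of the norms of the first two terms add in the limit, which proves the lemma.
\end{proof}

\subsection{Blow-up for small data}
Let $\mathcal G_*$ be the set of $\phi\in\mathcal G$ with $\pa\phi(0)=\pa\phi^0(0)$ for $r\le4T$, as in Lemma \ref{seed}. Put $\mathcal N_*=\inf_{\mathcal G_*}\mathcal N<\infty$. Lemmas \ref{back} and \ref{damp} give, for all small $\ep$,
$$\mathcal N_*^q\le e^{-qc_1\ep^{p-1}/2}\mathcal N_*^q+C\ep^q,\qquad\text{and so}\qquad\mathcal N_*^q\les\ep^{q-(p-1)} .$$
Since $q>p-1$, it follows that $\mathcal N_*=0$.

Choose $\phi\in\mathcal G_*$ and $t_1>0$ with $\|\pa\phi(t_1)\|_{\dot B^{\si_c}_{2,q}}<\delta/2$. The solution $\psi(t)=\phi(t_1-t)$ has compactly supported radial data in $H^s\times H^{s-1}$. By Lemma \ref{seed}, its lifespan satisfies $t_1<T_*\le t_1+T-1$, and $\pa\psi=0$ for $r\le1$ and $t_1\le t<T_*$.

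Suppose that $\pa\psi$ were bounded in $\dot B^{\si_c}_{2,\infty}$ on $[0,T_*)$. Then \eqref{transfer} would give $|\pa\psi|\les r^{-\beta}$, so $\pa\psi$ would be bounded on $[t_1,T_*)\times\R^n$. Recall that
$$\||v|^p\|_{H^\si}\les\|v\|_{L^\infty}^{p-1}\|v\|_{H^\si}$$
for $0<\si<p$, and for all $\si>0$ if $p$ is even (see \cite[\S5.4]{RS}). Gronwall's inequality would then bound $\|\pa\psi\|_{H^\si}$ up to $T_*$, and $\psi$ would extend beyond $T_*$. This is a contradiction.

Finally, replace $\psi$ by $L^{1-\beta}\psi(t/L,x/L)$ with $L$ dyadic and small. This preserves the critical norms. The support, the lifespan and the $H^1\times L^2$ norm of the data all become as small as we wish. This completes the proof of Theorem \ref{thm2}. \qed

\end{document}
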